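\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ls}{\operatorname{Ls}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\dl}{\,\mathrm{d}\log}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zs}{\mathfrak{Z}}

\title{Polylogarithmic evaluations of higher Mahler measures of linear forms}
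\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borwein and Straub expressed the second higher Mahler measure of $1+x+y$ by a log-sine integral. We evaluate the higher Mahler measures of $a+bx+cy$ for every order and all coefficients, which extends both their formula and that of Cassaigne and Maillot. We then find all algebraic families of linear forms, in any number of variables, whose higher Mahler measures are polylogarithmic. They are the families in at most two variables, and those of the shape $a+bx+cy+dz$ with $a\pm b\pm c\pm d=0$.
\end{abstract}

\section{Preliminaries}

Write $\langle h\rangle$ for the mean of $h$ over the torus $|x_1|=\dots=|x_n|=1$. The \emph{higher}, \emph{multiple} and \emph{zeta Mahler measures} of \cite{klo,aka} are
\begin{gather*}
\mu_k(P):=\langle\log^k|P|\rangle,\qquad
\mu(P_1,\dots,P_k):=\langle\log|P_1|\cdots\log|P_k|\rangle,\\
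Z(s):=\langle|P|^s\rangle=\sum_{k\ge0}\mu_k(P)\frac{s^k}{k!}.
\end{gather*}
For a linear form, $Z$ is a symmetric function of the absolute values of the coefficients, homogeneous of degree $s$. We therefore take the coefficients positive, and rescale them when convenient.

We use the \emph{log-sine integrals} and the \emph{Clausen function}
\[
\Ls_n(\sigma):=-\int_0^\sigma\log^{n-1}\Big|2\sin\frac\theta2\Big|\,\md\theta,\qquad \Cl_2:=\Ls_2 .
\]
The \emph{multiple polylogarithms} of weight $m$ are defined by $G(;z)=1$ and
\[
G(\sigma_1,\dots,\sigma_m;z):=\int_0^z G(\sigma_2,\dots,\sigma_m;u)\,\frac{\md u}{u-\sigma_1}.
\]
The path is straight unless we say otherwise. Up to sign these include the series $\Li_{k_1,\dots,k_r}(z)=\sum_{n_1>\dots>n_r>0}z^{n_1}n_1^{-k_1}\cdots n_r^{-k_r}$. Let $\Zs_m(N)$ be the rational span of the convergent values $G(\sigma_1,\dots,\sigma_m;1)$ in which each $\sigma_j$ is zero or an $N$-th root of unity. Thus $\Zs_m(2)$ is spanned by alternating multiple zeta values.

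\begin{example}[Known evaluations]
Let $a,b,c$ be the sides of a triangle with opposite angles $\alpha,\beta,\gamma$. The formula of Cassaigne and Maillot \cite{maillot} is
\begin{equation}\label{eq:cm}
\pi\mu_1(a+bx+cy)=\sum_{\rm cyc}\Big\{\alpha\log a+\frac12\Cl_2(2\alpha)\Big\}.
\end{equation}
For higher orders, the evaluations known to us concern special coefficients. Kurokawa, Lal\'in and Ochiai \cite{klo} found $\mu_2$ and $\mu_3$ of $2+x+y$. Borwein and Straub \cite[\S4.3]{bs} proved
\begin{equation}\label{eq:bs}
\mu_2(1+x+y)=\frac{\pi^2}4+\frac3\pi\Ls_3\Big(\frac{2\pi}3\Big),
\end{equation}
and also gave a closed form for $\mu_2(1+x+y+z)$. The measure $\mu_3(1+x+y)$ is treated in \cite{bbsw}. Zhou \cite{zhou} showed for every $k$ that $\pi i\,\mu_k(1+x+y)$ is a combination of polylogarithms at cube roots of unity, and that $\pi^2\mu_k(1+x+y+z)$ is a combination of alternating multiple zeta values.
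\qede
\end{example}

The conclusion of \cite{bs} asks which further measures have evaluations of this kind. We answer the polylogarithmic version of this question for families of linear forms. Call a function of $t$ \emph{polylogarithmic} if, outside a finite set, it is locally a polynomial in algebraic functions and in branches of multiple polylogarithms whose arguments are algebraic functions of $t$. Arbitrary complex constants are allowed.

\begin{theorem}\label{thm:main}
Let $a_0(t),\dots,a_n(t)$ be positive, analytic, algebraic functions on an interval $I$, whose ratios are not all constant. The measures
\[
\mu_k(a_0+a_1x_1+\dots+a_nx_n),\qquad k=1,2,\dots,
\]
are all polylogarithmic if and only if either $n\le2$, or $n=3$ and $a_0\pm a_1\pm a_2\pm a_3=0$ for some choice of signs.
\end{theorem}

The positive half is constructive. Theorem \ref{thm:muk} is an explicit formula for $\mu_k(a+bx+cy)$, and Theorem \ref{thm:mu2} extends \eqref{eq:bs}, in log-sine form, to every triangle. Section \ref{sec:three} deals with the remaining positive cases and with multiple Mahler measures from \cite{bs}. The negative half is proved in Section \ref{sec:converse}.

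\section{Moments of three-step walks}

In this section and the next, $Z(s)=\langle|a+bx+cy|^s\rangle$ and $\ep=s/2$. Thus $Z$ is the $s$-th moment of a planar random walk with steps $a,b,c$; compare \cite{bswz} for equal steps.

\subsection{Analytic continuation in one step}

For $\Re c>0$ with $c\notin(0,a+b]$, put
\[
W:=\big\langle\phi(c,|a+bx|)\big\rangle,\qquad
\phi(c,r):=c^s\,{}_2F_1\big(-\ep,-\ep;1;r^2/c^2\big).
\]
Parseval's identity gives $\langle|r+cy|^s\rangle=\phi(c,r)$ for $c>r$, as in \cite{aka}. Hence $W=Z$ when $c>a+b$. For smaller $c>0$ we let $W$ denote the limit from the lower half-plane.

\begin{proposition}\label{prop:cot}
For $-1<s<0$ and all $a,b,c>0$,
\begin{equation}\label{eq:cot}
Z=\Re W+\cot(\pi\ep)\,\Im W.
\end{equation}
\end{proposition}

\begin{proof}
Euler's integral
\[
\phi(c,r)=-\frac{\sin\pi\ep}{\pi}\int_0^1u^{-\ep-1}(1-u)^{\ep}(c^2-r^2u)^{\ep}\,\md u
\]
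is continuous up to the cut, because $2\ep>-1$. Let $c$ tend to a point of $(0,r)$ from below. The part of the integral with $u>c^2/r^2$ acquires the phase $e^{-i\pi\ep}$, so it does not contribute to $\Im(e^{i\pi\ep}\phi)$. In the other part, the substitution $u\mapsto c^2u/r^2$ interchanges $c$ and $r$. Therefore
\[
\Im\big(e^{i\pi\ep}\phi(c,r)\big)=\sin(\pi\ep)\,\langle|r+cy|^s\rangle .
\]
For $c\ge r$ this is clear. Now average over $r=|a+bx|$.
\end{proof}

\subsection{A differential system}

Let $\theta_a=a\,\partial/\partial a$, and similarly for $b,c$. The Laplacian of $|w|^s$ is $s^2|w|^{s-2}$. So for $c>a+b$, and then everywhere by analytic continuation,
\begin{equation}\label{eq:pde}
(\theta_a+\theta_b+\theta_c)W=sW,\qquad
\frac{\theta_a^2W}{a^2}=\frac{\theta_b^2W}{b^2}=\frac{\theta_c^2W}{c^2}=:s^2H.
\end{equation}
Let $\alpha,\beta,\gamma$ be the angles, $\Delta$ the area and $R$ the circumradius of the triangle with sides $a,b,c$. We regard them as analytic functions of the sides, also at complex values. Put $A=\log a$, $B=\log b$, $C=\log c$, and
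\[
F_a:=\frac{\theta_aW}{s},\qquad Y_a:=\frac{F_b+F_c-F_a}{2},\qquad K:=2\Delta H,
\]
with the cyclic analogues. Note that $F_a+F_b+F_c=W$.

\begin{proposition}\label{prop:system}
Every analytic solution of \eqref{eq:pde} satisfies
\begin{align}
\md F_a&=s\,(Y_c\,\md B+Y_b\,\md C+K\,\md\alpha)\quad\text{and cyclically},\label{eq:dF}\\
\md K&=s\,K\dl\frac\Delta R+\frac s2\,(F_a\,\md\alpha+F_b\,\md\beta+F_c\,\md\gamma).\label{eq:dK}
\end{align}
\end{proposition}

\begin{proof}
We have $\theta_aF_a=sa^2H$ and $\theta_bF_a=\theta_aF_b$. Euler's relations for $F_a,F_b,F_c$ are then three linear equations for the three mixed derivatives. Their solution is
\[
\theta_bF_a=s\Big(Y_c-\frac{a^2+b^2-c^2}{2}H\Big).
\]
This gives \eqref{eq:dF}, since by the law of cosines
\[
2\Delta\,\md\alpha=a^2\,\md A-\frac{a^2+b^2-c^2}2\,\md B-\frac{a^2+c^2-b^2}2\,\md C.
\]
It follows that
\[
\md Y_c=\frac s2\big(Y_c\,\md(A+B)+Y_b\,\md(C-A)+Y_a\,\md(C-B)\big)-sK\,\md\gamma .
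\]
Applying $\md$ to \eqref{eq:dF} now yields
\[
\md K\wedge\md\alpha=\frac s2(F_c-F_b)\,\md(A-C)\wedge\md(B-C)+sK\,(\md\gamma\wedge\md B+\md\beta\wedge\md C).
\]
Use $a=2R\sin\alpha$, $\Delta=2R^2\sin\alpha\sin\beta\sin\gamma$ and $\sum_{\rm cyc}\cot\alpha\cot\beta=1$. They show that the two $2$-forms on the right are $\md\alpha\wedge\md\beta$ and $\md\log(\Delta/R)\wedge\md\alpha$. So the two sides of \eqref{eq:dK} have the same exterior product with $\md\alpha$. By symmetry the same holds with $\md\beta$, and \eqref{eq:dK} follows.
\end{proof}

Now take $c=1$ and use the coordinates $p=e^{2i\alpha}$, $q=e^{2i\beta}$. Then $\Delta/R=\sin\alpha\sin\beta$ and
\begin{equation}\label{eq:pq}
a=\sqrt q\,\frac{1-p}{1-pq},\qquad b=\sqrt p\,\frac{1-q}{1-pq},\qquad
\Delta=\frac i4\,\frac{(1-p)(1-q)}{1-pq}.
\end{equation}
With $M:=Y_c-iK$ and $2Y_c=2F_a+2F_b-W$, Proposition \ref{prop:system} becomes
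\begin{equation}\label{eq:sys}
\begin{aligned}
\ep^{-1}\md W&=F_b\dl p+F_a\dl q+2F_a\dl\tfrac{1-p}{1-pq}+2F_b\dl\tfrac{1-q}{1-pq},\\
\ep^{-1}\md F_a&=M\dl p+(2F_a+2F_b-W)\dl\tfrac{1-q}{1-pq},\\
\ep^{-1}\md F_b&=M\dl q+(2F_a+2F_b-W)\dl\tfrac{1-p}{1-pq},\\
\ep^{-1}\md M&=(2M-F_a)\dl(1-p)+(2M-F_b)\dl(1-q)\\
&\qquad+(2W-3F_a-3F_b)\dl(1-pq).
\end{aligned}
\end{equation}

\begin{remark}
For $c>a+b$, the function $W/c^s$ is the Appell series $F_4(-\ep,-\ep;1,1;a^2/c^2,b^2/c^2)$. Logarithmic Pfaffian systems for $F_4$ go back to Kato \cite{kato}; see also \cite{gkm}, and \cite{bo} for expansions in a parameter. The use of a basis in which $\ep$ factors out is familiar from Feynman integrals \cite{henn}.
\qede
\end{remark}

\section{Evaluations in two variables}

\subsection[Evaluation of muk(a+bx+cy)]{Evaluation of $\mu_k(a+bx+cy)$}

Put $\sigma_0=0$, $\sigma_1=1$, $\sigma_2=1/q$, and let $T_0,T_1,T_2$ be the matrices
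\[
\begin{pmatrix}0&0&1&0\\0&0&0&1\\0&0&0&0\\0&0&0&0\end{pmatrix},\quad
\begin{pmatrix}0&2&0&0\\0&0&0&0\\-1&2&2&0\\0&-1&0&2\end{pmatrix},\quad
\begin{pmatrix}0&-2&-2&0\\1&-2&-2&0\\1&-2&-2&0\\2&-3&-3&0\end{pmatrix}.
\]
Let
\[
\mathbf v_0:=(1+\ep^2L_2,\ \ep L_1,\ 0,\ 0)^{\mathsf T},\qquad
L_j:=\sum_{\mathbf k}(-2)^{\nu(\mathbf k)}\ep^{|\mathbf k|}\Li_{j,\mathbf k}(q).
\]
Here $\mathbf k$ runs over all finite sequences of ones and twos, including the empty one; $|\mathbf k|$ is its sum and $\nu(\mathbf k)$ its number of ones. Define $\Phi_k(p,q)$ as the coefficient of $\ep^k$ in the first entry of
\begin{equation}\label{eq:Phi}
\sum_{m\ge0}\ep^m\sum_{j_1,\dots,j_m\in\{0,1,2\}}G(\sigma_{j_1},\dots,\sigma_{j_m};p)\;T_{j_1}\cdots T_{j_m}\mathbf v_0 .
\end{equation}
Terms with $j_m=0$ are absent, as $T_0\mathbf v_0=0$. So $\Phi_k$ is a finite integer combination of products of multiple polylogarithms, of total weight $k$.

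\begin{theorem}\label{thm:muk}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $a,b,1$ are the sides of a nondegenerate triangle, with angles $\alpha,\beta$ opposite $a,b$, then
\[
\mu_k(a+bx+y)=\frac{k!}{2^k}\bigg(\Re\Phi_k-\frac2\pi\sum_{0\le 2j\le k+1}\zeta(2j)\Im\Phi_{k+1-2j}\bigg),
\]
where all $\Phi_m$ are evaluated at $(e^{2i\alpha},e^{2i\beta})$ and $\zeta(0)=-\frac12$.
\item[(b)] If $a+b<1$, then $\mu_k(a+bx+y)=2^{-k}k!\,\Phi_k(p,q)$, where $p,q\in(0,1)$ are determined by \eqref{eq:pq}. This also holds for $b=0$, with $p=0$.
\end{enumerate}
\end{theorem}

Up to scaling and order, this omits only the flat triangles $a+b=1$. They follow by continuity, or directly from Theorem \ref{thm:wall}.

\begin{proof}
For small $a,b$ the functions $W$ and $H$ are power series in $a^2,b^2$. So $\mathbf v=(W,F_a,F_b,M)^{\mathsf T}$ is holomorphic near $p=q=0$. On $p=0$ we have $b=0$ and $a^2=q$, whence
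\[
W=1+\sum_{m\ge1}\frac{\ep^2q^m}{m^2}\prod_{j<m}\Big(1-\frac{2\ep}j+\frac{\ep^2}{j^2}\Big),\qquad
F_a=\frac q\ep\frac{\partial W}{\partial q},\qquad F_b=0.
\]
The third equation of \eqref{eq:sys} then gives $M=0$. Thus $\mathbf v=\mathbf v_0$ on $p=0$.

In the variable $p$, the system reads $\partial_p\mathbf v=\ep\sum_jT_j\mathbf v/(p-\sigma_j)$. Repeated integration shows that $\mathbf v$ equals \eqref{eq:Phi}, and that it continues holomorphically to the region $p,q,pq\notin[1,\infty)$. Write $\Phi(p,q)=\sum_k\Phi_k\ep^k$ for its first entry. Since \eqref{eq:pq} maps $(0,1)^2$ bijectively onto $\{a,b>0,\ a+b<1\}$, part (b) follows.

For (a), fix $a,b$ and let $c$ vary in the region $\Re c>0$, $\Im c<0$, $|c|>\max(a,b)$. There
\[
\cos\alpha=\frac{b^2+c^2-a^2}{2bc},\qquad\cos\beta=\frac{a^2+c^2-b^2}{2ac}
\]
have negative imaginary parts. So we may take $\alpha,\beta$ with real parts in $(0,\pi)$ and positive imaginary parts. Then $|p|,|q|<1$, and
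\[
W=c^s\,\Phi(e^{2i\alpha},e^{2i\beta})
\]
holds throughout the region, because it holds for large $|c|$. It therefore holds on the boundary segment $\max(a,b)<c<a+b$.

Both sides continue analytically along the whole segment $|a-b|<c<a+b$. For $W$ this is because the system \eqref{eq:dF}, \eqref{eq:dK} is regular there. So the identity holds for every nondegenerate triangle. Insert it in \eqref{eq:cot}, and use $\pi\ep\cot\pi\ep=-2\sum_{j\ge0}\zeta(2j)\ep^{2j}$.
\end{proof}

\begin{example}[Low weights]\label{ex:low}
To first order in $\ep$, formula \eqref{eq:Phi} gives $W=1$ and
\[
F_a=\ep\log\frac{1-pq}{1-q},\qquad F_b=\ep\log\frac{1-pq}{1-p},\qquad M=2\ep\log(1-pq).
\]
The next order gives
\[
\Phi_2=\Li_2(p)+\Li_2(q)-\Li_2(pq)-2\log\frac{1-pq}{1-p}\log\frac{1-pq}{1-q}.
\]
For a triangle, $\pi\mu_1=\frac12\Im\Phi_2$ is exactly \eqref{eq:cm}. For $a+b<1$ we have $\mu_2=\frac12\Phi_2$. Letting $p,q\to1$ we obtain
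\[
\mu_2(a+bx+y)=\frac{\pi^2}{12}-\log a\log b\qquad(a+b=1).
\]
The case $a=b$ is equivalent to $\mu_2(2+x+y)=\pi^2/12$ from \cite{klo}.
\qede
\end{example}

\begin{corollary}
If the angles of the triangle with sides $a,b,1$ are multiples of $\pi/N$, then $\pi i\,\mu_k(a+bx+y)\in\Zs_{k+1}(N)$ for all $k$.
\end{corollary}

\begin{proof}
Here $N\ge3$, and $p,q,pq$ are $N$-th roots of unity different from $1$. After rescaling the variable of integration, $\Phi_m$ and its conjugate lie in $\Zs_m(N)$. Also $\pi i\in\Zs_1(N)$, and $\Zs_m(N)\Zs_l(N)\subseteq\Zs_{m+l}(N)$.
\end{proof}

The case $N=3$ is Zhou's theorem on $1+x+y$.

\subsection[Evaluation of mu2(a+bx+cy)]{Evaluation of $\mu_2(a+bx+cy)$}

In order two the result takes a symmetric log-sine form.

\begin{theorem}\label{thm:mu2}
Let $a=2\sin\alpha$, $b=2\sin\beta$, $c=2\sin\gamma$, where $\alpha,\beta,\gamma>0$ have sum $\pi$. Then
\[
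\pi\mu_2(a+bx+cy)=\frac{\pi^3}4+\sum_{\rm cyc}\Big\{\Ls_3(2\alpha)+\Cl_2(2\alpha)\log\frac{bc}a+(\pi-2\alpha)\log b\log c\Big\}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:cot}, $Z$ also solves \eqref{eq:pde} on the set of triangles. In this proof $F_a$ and $K$ are formed from $Z$; they arise from those of $W$ by the rule \eqref{eq:cot}. After rescaling to $R=1$, Example \ref{ex:low} gives
\[
\pi F_a=\alpha+sf_a+O(s^2),\qquad\pi K=s^{-1}+A+B+C+O(s)
\]
for some function $f_a$. The coefficient of $s$ in \eqref{eq:dF} is
\[
\md f_a=\Big(\frac\pi2-\gamma\Big)\md B+\Big(\frac\pi2-\beta\Big)\md C+(A+B+C)\,\md\alpha .
\]
Since $\md\Cl_2(2\alpha)=-2A\,\md\alpha$, this integrates to
\[
2f_a=(\pi-2\gamma)B+(\pi-2\beta)C+\Cl_2(2\beta)+\Cl_2(2\gamma)-\Cl_2(2\alpha).
\]
Indeed, the constant of integration is the same for $f_a,f_b,f_c$ by symmetry, and it vanishes because $f_a+f_b+f_c=\pi\mu_1$ is given by \eqref{eq:cm}.

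From $\md Z=s\sum F_a\,\md A$ we get $\pi\,\md\mu_2=2\sum f_a\,\md A$. The right side of the theorem has the same differential. Its coefficient of $\md A$ is $2f_a$, and the remaining terms add up to $-2(AB+BC+CA)\,\md(\alpha+\beta+\gamma)=0$.

Finally let $\alpha\to0$ with $\beta=\gamma$. As $\Ls_3(\pi)=-\pi^3/12$ and $\mu_2(1+x)=\pi^2/12$, both sides tend to $\pi^3/12+\pi\log^22$.
\end{proof}

\begin{example}[Two triangles]
Take $a=b=c=\sqrt3$ and divide the polynomial by $\sqrt3$. Using \eqref{eq:cm}, we recover \eqref{eq:bs}. The isosceles right triangle gives in the same way
\[
\mu_2(1+x+\sqrt2\,y)=\frac{\pi^2}6+\frac2\pi\Ls_3\Big(\frac\pi2\Big)+\frac{\log2}\pi\Cl_2\Big(\frac\pi2\Big).
\]
\qede
\end{example}

\section{Evaluations in three variables}\label{sec:three}

We now integrate Theorem \ref{thm:muk} over one more variable. As in \cite{brown,zhou}, this stays within polylogarithms whenever the curve of integration is rational.

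\subsection[Evaluation of muk(a+bx+cy+dz)]{Evaluation of $\mu_k(a+bx+cy+dz)$}

\begin{theorem}\label{thm:wall}
Suppose that $a\pm b\pm c\pm d=0$. Then $\pi^2\mu_k(a+bx+cy+dz)$ is a rational combination of real and imaginary parts of products, of total weight $k+2$, of multiple polylogarithms whose arguments are algebraic in $a,b,c,d$. Here $\pi$ counts as weight one. The same holds for $\pi\mu_k(a+bx+(a+b)y)$, with weight $k+1$.
\end{theorem}

\begin{proof}
We may assume $a\le b\le c\le d=1$. Then either $a+b=1-c$ or $b-a=1-c$. Accordingly put $r=|a+bx|$ and $\kappa=-ab/c$, or $r=|b-ax|$ and $\kappa=ab/c$. With $x=e^{i\theta}$,
\[
\mu_k(a+bx+cy+z)=\frac1\pi\int_0^\pi\mu_k(r+cy+z)\,\md\theta .
\]
For $0<\theta<\pi$ the triple $(r,c,1)$ falls under Theorem \ref{thm:muk}(b) in the first case, and under (a) in the second. Its parameters are
\[
p=w^2,\qquad q=\frac{1-c/w}{1-cw},\qquad\text{where}\quad r^2=(1-cw)(1-c/w).
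\]
The last equation is equivalent to $(1-w)^2/w=\kappa(1-x)^2/x$. For $\kappa=1$ take $w=x=\tau$. Otherwise it is parametrized by
\[
x=\frac{\kappa(\tau-1)}{\tau(\kappa-\tau)},\qquad w=\frac{\tau(\tau-1)}{\kappa-\tau}.
\]
So $i\,\md\theta$ and all the forms in \eqref{eq:sys} are integer combinations of forms $\md\tau/(\tau-\sigma)$, with $\sigma$ algebraic in $a,b,c$.

Solve \eqref{eq:sys} along the path, starting from the point $\tau_0$ over $x=i$, where the initial vector is given by \eqref{eq:Phi}. This writes $\Phi_m$ as a combination of products of polylogarithms and iterated integrals from $\tau_0$ to $\tau$, of total weight $m$. These have at most logarithmic growth at the ends of the path. Integrating against $\md\theta$ from $\tau_0$ to either end raises the weight by one, which proves the first claim.

For the second, scale to $a+b=1$ and argue in the same way with $p=0$, $q=(a+bx)(a+b/x)$ and $\tau=x$.
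\end{proof}

Along an algebraic family, the inequalities among the coefficients change only finitely often. Theorems \ref{thm:muk} and \ref{thm:wall} therefore prove the ``if'' part of Theorem \ref{thm:main}.

\subsection{Multiple Mahler measures}

In \cite[\S3.2]{bs} the measure $\mu(1+x+y_1+z_1,\dots,1+x+y_m+z_m)$ is evaluated for $m\le2$, and two integrals are left unresolved for $m=3$. The next result covers this family, the family of \cite[\S3.3]{bs}, and Zhou's theorem on $1+x+y+z$.

\begin{theorem}
Let $\mu$ be a multiple Mahler measure of $k$ polynomials, chosen with repetitions allowed from $1+x$ and $1+x+y_j+z_j$, $1\le j\le m$. Put $l=2\lceil m/2\rceil$. Then $\pi^l\mu\in\Zs_{k+l}(2)$.
\end{theorem}

\begin{proof}
Let $x=e^{i\theta}$ with $0<\theta<\pi$. The triangle with sides $1,1,|1+x|$ has base angles $\theta/2$, so $p=q=x$. Hence, for fixed $x$, the mean of $|1+x+y_j+z_j|^s$ is
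\[
|1+x|^s\big(\Re\Phi(x,x)+\cot(\pi\ep)\Im\Phi(x,x)\big).
\]
On the diagonal, \eqref{eq:sys} involves only $\md\log x$ and $\md\log(1\pm x)$. So $\Phi_j(x,x)$ and its conjugate $\Phi_j(1/x,1/x)$ are iterated integrals of these forms, and so is $\log|1+x|$.

Multiply the conditional moments together and integrate against $\md x/(\pi ix)$ from $1$ to $-1$. This expresses $(\pi i)^{m+1}\mu$, in weight $w=k+m+1$, through $\pi i$ and regularized iterated integrals of the three forms between the points $0,\pm1$. Such integrals are polynomials in $\pi i$ and alternating multiple zeta values, homogeneous in the weight \cite[\S5]{dg}. Thus $(\pi i)^{m+1}\mu\in\Zs_w(2)+\pi i\,\Zs_{w-1}(2)$. Take real parts for odd $m$ and imaginary parts for even $m$.
\end{proof}

\section{The remaining linear forms}\label{sec:converse}

We turn to the ``only if'' part of Theorem \ref{thm:main}. Assume from now on that $n\ge3$ and that all the $\mu_k$ are polylogarithmic. We first transfer this property from the expansion of $Z$ at $s=0$ to periods of the variety $P=\overline P=0$, and then show that these periods cannot have it. That this variety governs the Mahler measure is an idea of Maillot; see \cite{blrd}.

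Shrink $I$ so that each signed sum $\ell=\pm a_0\pm\dots\pm a_n$ vanishes identically or nowhere. Let $\K=\C(t,a_0,\dots,a_n)$. It is the function field of a smooth curve $S$, from which we remove finitely many points as needed. Let $\mathcal O$ be the field of meromorphic germs at a general point $t_0\in I$. Let $\D\subset\mathcal O$ consist of the germs that are finite sums of terms
\[
g\int\md\log g_1\cdots\md\log g_m,
\]
where the integral is iterated and $g,g_1,\dots,g_m$ are algebraic. We need three properties.
\begin{enumerate}
\item[(D1)] $\D$ is a $\K$-algebra, closed under differentiation and analytic continuation. It contains the polylogarithmic germs, by the differential formula for $G$ in \cite[\S2]{gon}.
\item[(D2)] If $h\in\D$, then after passing to a finite cover of $S$ the monodromy acts unipotently on the span of the branches of $h$.
\item[(D3)] If $h\in\D$ and $\md h$ is an algebraic differential without residues, then $h$ is algebraic.
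\end{enumerate}
The first two are immediate from the definition and the formula cited. For (D3), note that a complex combination of forms $\md\log g_j$ without residues is zero, as one sees by making its coefficients linearly independent over $\mathbb Q$. Suppose that $\md h$ is not exact. Then $\md h$, together with a basis of the logarithmic forms occurring in $h$, is linearly independent modulo exact forms. The iterated integrals of such a family are linearly independent over the function field \cite[Thm.~1]{ddms}, a contradiction.

\subsection{Shifting the moments}

Let $\theta_j=a_j\,\partial/\partial a_j$ and $\theta_J=\prod_{j\in J}\theta_j$. We shall meet two sequences of functions $\psi_m(a_0,\dots,a_n)$ that satisfy
\begin{equation}\label{eq:psi}
\theta_j^2\psi_m=-a_j^2\psi_{m+1},\qquad(\theta_0+\dots+\theta_n)\psi_m=(s-2m)\psi_m .
\end{equation}
These are the relations obeyed by the Mellin transforms of $\xi^{2m}\prod_jJ_0(a_j\xi)$, the Bessel product familiar from random walks \cite{bswz}. We encode them as follows.

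Let $\tilde E$ be the free $\K[\xi^{\pm2}]$-module on symbols $\theta_Jf$, $J\subseteq\{0,\dots,n\}$. The $\theta_j$ act on it as commuting linear operators with $\theta_j^2=-a_j^2\xi^2$. Put
\[
\vartheta=\xi\frac{\partial}{\partial\xi}+\sum_j\theta_j,\qquad
\partial=\frac{\partial}{\partial t}+\sum_j\frac{a_j'}{a_j}\theta_j,
\]
where the partial derivatives act on coefficients. Then $\partial$ commutes with $\vartheta$ and with $\xi^2$. A sequence satisfying \eqref{eq:psi} defines a $\K$-linear map by $\psi(\xi^{2m}\theta_Jf)=\theta_J\psi_m|_{a=a(t)}$, and
\begin{equation}\label{eq:intertwine}
\psi(\partial e)=\frac{\md}{\md t}\psi(e),\qquad\psi(\vartheta e)=s\,\psi(e).
\end{equation}
Since $\theta_j^2Z(s)=s^2a_j^2Z(s-2)$ for large $\Re s$, one such sequence is
\[
\psi_m=\tilde Z(s-2m),\qquad\tilde Z(s):=\frac{\Gamma(-s/2)}{2^s\,\Gamma(1+s/2)}\,Z(s).
\]
We call the resulting map $\lambda$.

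Let $E\subseteq\tilde E$ be the part invariant under the permutations of indices that fix $a(t)$. By symmetry $\lambda(E)=\lambda(\tilde E)$. As a connection in $\xi$, the module $E$ is a tensor product of symmetric powers of Bessel equations, one for each distinct $a_j$. By the theorem of Siegel and Kolchin \cite{kolchin}, the equations of $J_0(b_1\xi),\dots,J_0(b_r\xi)$, with distinct nonzero $b_j^2$, have joint differential Galois group $SL_2^r$. Embedding $\K$ in $\C$, we conclude that $E$ is irreducible. Having no singularity at finite nonzero $\xi$, it is a simple module over $\K[\xi^{\pm2}]\langle\vartheta\rangle$.

Consequently $\lambda$ is injective on $E$. We let $s$ act as $\vartheta$. Then $E$ is torsion-free over $\K[s]$, and it embeds in
\[
\M:=\K(s)\otimes_{\K[s]}E .
\]
The operator $\sigma=\xi^2$ acts on $\M$, shifting $s$ by $-2$. Every nonzero subspace stable under $\sigma^{\pm1}$ meets $E$, and so is all of $\M$. The differential equation of $f$ in $\xi$ is a linear recurrence for the $\sigma^mf$. It shows that $\M$ has finite dimension, and it continues each $\lambda(e)$ meromorphically in $s$.

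Next we make the dependence on $t$ explicit; systems of this type also occur in \cite{cf}. Adjoin $\xi$, and let $\mathbf b$ be the vector with entries $\theta_Jf/\prod_{j\in J}(a_j\xi)$. Then $\theta_j\mathbf b=a_j\xi R_j\mathbf b$, with commuting constant matrices satisfying $R_j^2=-1$. Let $N_j$ be the diagonal projection onto the sets $J$ containing $j$. With $N=\sum N_j$ and $L=\sum a_jR_j$,
\[
\vartheta\mathbf b=(\xi L-N)\mathbf b,\qquad\partial\mathbf b=\Big(\xi L'-\sum_j\frac{a_j'}{a_j}N_j\Big)\mathbf b .
\]
In a constant basis $L$ is diagonal, with entries $i\ell$. So $L'=\Lambda L$, where $\Lambda$ has the entries $\ell'/\ell$, read as $0$ when $\ell=0$. Hence
\begin{equation}\label{eq:fuchs}
\partial\mathbf b=\Big(\Lambda(s+N)-\sum_j\frac{a_j'}{a_j}N_j\Big)\mathbf b .
\end{equation}
The entries with $|J|$ even lie in $\tilde E$, include $f$, and form a closed subsystem. This system is polynomial in $s$ and has only logarithmic poles in $t$. In particular every $\lambda(e)$ continues along paths in $S$ as a meromorphic function of $(s,t)$, and $\K[s]\langle\partial\rangle f$ is finitely generated over $\K[s]$.

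\begin{proposition}\label{prop:iso}
As a module over $\K(s)\langle\partial\rangle$, the space $\M$ is a direct sum of copies of one simple module $U$, whose endomorphism ring is $\C(s)$.
\end{proposition}

\begin{proof}
The sum of the simple submodules is stable under $\sigma^{\pm1}$, so it is all of $\M$. The endomorphism ring of $\M$ is therefore a finite-dimensional semisimple $\C(s)$-algebra. Its centre is a product of finite extensions of $\C(s)$, permuted by $\sigma$. The finite branch points of these extensions form a finite set invariant under $s\mapsto s-2$. So there are none, and each extension equals $\C(s)$. By Tsen's theorem, every simple constituent has endomorphism ring $\C(s)$.

The isotypic components are permuted by $\sigma$ in a single cycle, of length $m$ say. Let $\zeta$ be a primitive $m$-th root of unity, and let $\tau$ act by $\zeta^j$ on the $j$-th component. Then $\tau$ is $\K(s)$-linear and $\tau\sigma=\zeta\sigma\tau$. Thus $\tau E$ is again a simple $\K[\xi^{\pm2}]\langle\vartheta\rangle$-submodule of $\M$. It meets $E$, so $\tau E=E$. This means that the connection $E$ is isomorphic to its pullback under $\xi^2\mapsto\zeta\xi^2$.

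The exponential factors of $E$ at infinity are the $e^{i\ell\xi}$. Hence the set of the $\ell^2$ is stable under multiplication by $\zeta$. These functions are nonnegative on $I$ and not all zero, so $m=1$.
\end{proof}

By a \emph{solution} of a submodule of $\M$ we mean a $\K(s)$-linear map to $\mathcal O((s))$ that takes $\partial$ to $\md/\md t$. An example is $\lambda$, expanded at $s=0$.

\begin{proposition}\label{prop:shift}
Every solution of every $\K(s)\langle\partial\rangle$-submodule of $\M$ takes its values in $\D((s))$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:iso} it suffices to treat $U$, which we choose inside the submodule generated by $f$. Our hypothesis says that $\lambda(f)\in\D((s))$. By (D1), $\lambda$ and all its analytic continuations map $U$ into $\D((s))$.

Since its endomorphism ring is $\C(s)$, the module $U$ stays simple under extension of constants. It is defined over a countable field, so its specialization at $s=s_0$ is irreducible for all but countably many $s_0\in\C$. For general $s_0$ this specialization also has regular singularities, by \eqref{eq:fuchs}. Its monodromy is then irreducible, and the continuations of the nonzero solution $\lambda|_U$ span all solutions at $s_0$.

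So some $\dim U$ of these continuations have a determinant that is not identically zero. They form a basis, over $\C((s))$, of the solutions of $U$.
\end{proof}

\subsection{Three variables}

Let $P=a+bx+cy+dz$, with $d$ the largest coefficient, and suppose that no signed sum vanishes. Put $u=|a+bx|^2$. Integration by parts on the torus gives
\[
\theta_a\theta_bZ(s)=s^2ab\,\big\langle\Re(x)\,|P|^{s-2}\big\rangle .
\]
Apply Proposition \ref{prop:shift} to $\lambda$. It shows that the Laurent coefficients of $\langle u^j|P|^{s-2}\rangle$ at $s=0$ lie in $\D$, for $j=0,1$.

The numbers $e_{1,2}=(a\pm b)^2$ and $e_{3,4}=(c\pm d)^2$ are distinct. We claim that
\begin{equation}\label{eq:ell}
\int\frac{u^j\,\md u}{\sqrt{|(u-e_1)(u-e_2)(u-e_3)(u-e_4)|}}\in\D\qquad(j=0,1),
\end{equation}
where the integral is taken between two consecutive roots.

If $d>a+b+c$, the mean of $|P|^{-2}$ for fixed $x$ is $|(u-e_3)(u-e_4)|^{-1/2}$. So \eqref{eq:ell} is $\pi\langle u^j|P|^{-2}\rangle$. If $d<a+b+c$, multiply $P$ by a uniform random phase. The residue of $\langle u^j|P|^{s-2}\rangle$ at $s=0$ is then $2\pi$ times the weighted density of $P$ at the origin. The planar densities of the two halves of the walk are $\pi^{-2}|(u-e_1)(u-e_2)|^{-1/2}$ and $\pi^{-2}|(u-e_3)(u-e_4)|^{-1/2}$. So the residue is $2/\pi^2$ times \eqref{eq:ell}. This proves the claim.

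For $j=0$, \eqref{eq:ell} is a nonzero period of a family of elliptic curves. If the cross-ratio of the $e_i$ were not constant, the monodromy group would have finite index in $SL_2(\mathbb Z)$, contrary to (D2). So the cross-ratio is constant.

There are then algebraic functions $\kappa,\eta$ of $t$ for which the substitution $u=e_4+\kappa/(X-\eta)$ takes $e_1,e_2,e_3$ to the roots of a constant monic cubic $h$. Now \eqref{eq:ell} with $j=1$ gives
\[
\Pi:=\sqrt{h(\eta)}\oint\frac{\md X}{(X-\eta)\sqrt{h(X)}}\in\D,
\]
for a cycle with $\oint\md X/\sqrt{h(X)}\neq0$. The identity
\[
\frac{\partial}{\partial\eta}\frac{\sqrt{h(\eta)}}{(X-\eta)\sqrt{h(X)}}
-\frac{\partial}{\partial X}\frac{\sqrt{h(X)}}{(\eta-X)\sqrt{h(\eta)}}
=\frac{X-\eta}{2\sqrt{h(X)}\sqrt{h(\eta)}}
\]
shows that $\md\Pi=(c_1-c_0\eta)\,\md\eta/\sqrt{h(\eta)}$, with constants $c_1$ and $c_0\ne0$. This differential has no residues and is not exact on the elliptic curve. By taking traces, it is not exact on any finite cover either. So (D3) forces $\eta$ to be constant.

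It follows that $(e_1-e_2)/(e_3-e_4)=ab/cd$ is constant. The other two pairings show that $ac/bd$ and $bc/ad$ are constant as well. Then all ratios of the coefficients are constant, contrary to hypothesis. This proves Theorem \ref{thm:main} for $n=3$.

\begin{remark}
When $a,b,c,d$ vary independently, no single $\mu_k$ with $k\ge2$ is polylogarithmic. Indeed, Euler's relation produces $k\mu_{k-1}$ from $\mu_k$. Moreover $\theta_a^2\mu_1$ or $\theta_a^2\mu_2$, according to the case, is a constant times $a^2$ times the period \eqref{eq:ell} with $j=0$. On a general line the cross-ratio varies.
\qede
\end{remark}

\subsection{Four or more variables}

Let $n\ge4$ and $d=n-2$. On the algebraic torus $\mathbb G\subset\mathbb P^n$ put $P=\sum a_jx_j$ and $Q=\sum a_j/x_j$. The permutohedral variety is a smooth toric compactification of $\mathbb G$ on which both $(x_j)$ and $(1/x_j)$ define morphisms to $\mathbb P^n$. Let $X$ be the intersection of the two preimages of the hyperplane $\sum a_jy_j=0$. Such varieties are studied in \cite{verrill,bkv}. We need the following facts.

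\begin{enumerate}
\item[(X1)] A boundary orbit corresponds to an ordered partition $(J_1,\dots,J_m)$ of the indices, with $m\ge2$. On it the equations become $\sum_{J_1}a_jx_j=0$ and $\sum_{J_m}a_j/x_j=0$. These involve different variables, so $X$ is smooth along the boundary and transversal to it. Each boundary divisor $D_J$ of $X$, where $2\le|J|\le n-1$, is a product of two compactified hyperplanes. It is thus a smooth projective rational variety of dimension $d-1\ge1$.

\item[(X2)] The singular points of $X$ are the sign vectors $(\pm1:\dots:\pm1)$ with $\sum\pm a_j=0$. In coordinates $x_j=\pm e^{u_j}$, the tangent cone is given by the form $\sum\pm a_ju_j^2$ on $\{\sum\pm a_ju_j=0\}/\C(1,\dots,1)$. This form is nondegenerate, so the singularities are ordinary double points and $X$ is normal. By Bertini's connectedness theorem, applied to the map $(1/x_j)$ on the hypersurface $P=0$, it is connected. Hence regular functions on its smooth locus $Y$ are constant.

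\item[(X3)] Let $\omega=\bigwedge_{j\ge1}\md\log(x_j/x_0)$. The function $PQ$ has a simple pole on each boundary divisor. So the double residue $\Omega$ of $\omega/(PQ)$ is a nowhere vanishing $d$-form on $Y$. As $d\ge2$, it extends holomorphically to the blow-up $\tilde X$ of the double points. By (X2) it spans $H^{d,0}(\tilde X)$.
\end{enumerate}
After shrinking $S$, the varieties $\tilde X$ form a smooth projective family over it.

\begin{proposition}\label{prop:period}
Some nonzero period of $\Omega$ on $\tilde X$ lies in $\D$.
\end{proposition}

\begin{proof}
A nonzero holomorphic form on $\tilde X$ stays nonzero in the cohomology of every dense Zariski open set. So there is a cycle $\delta$ in $Y\cap\mathbb G$ with $\int_\delta\Omega\ne0$. Let $\Sigma$ be the double Leray tube over $\delta$, a cycle in $\mathbb G$ that avoids $PQ=0$. For $m\ge1$ and $a$ near $a(t_0)$, put
\[
\psi_m(a):=(-4)^{m-1}(m-1)!^2\int_\Sigma\frac{\omega}{(PQ)^m}.
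\]
Then $\psi_1=\pm(2\pi i)^2\int_\delta\Omega$. On functions of $P$ and $Q$ we have $\theta_j^2-(x_j\,\partial/\partial x_j)^2=4a_j^2\,\partial_P\partial_Q$. Therefore \eqref{eq:psi} holds with $s=0$.

The associated map $\psi$ is defined on $\mathcal N:=\K[s]\langle\partial\rangle\,\xi^2f$, because only positive powers of $\xi^2$ occur there. This module is finitely generated and torsion-free over $\K[s]$, hence free. In a basis, $\partial$ gives a system $\mathbf y'=\mathbf A(s,t)\mathbf y$ that is polynomial in $s$.

By \eqref{eq:intertwine}, $\psi$ solves this system at $s=0$. Solve it for all $s$ with the same initial value at $t_0$. The result is a solution of $\K(s)\otimes\mathcal N\subseteq\M$ with constant term $\psi$. Proposition \ref{prop:shift} gives $\psi_1=\psi(\xi^2f)\in\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\ge4$]
We use two theorems of Deligne \cite[\S\S4.1--4.2]{deligne} on smooth projective families. The monodromy on $H^d(\tilde X)$ is semisimple. Its invariant part is a constant Hodge structure and a direct summand of the variation.

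Replace $S$ by a finite cover as in (D2). The branches of the period in Proposition \ref{prop:period} span a representation that is both unipotent and semisimple, hence trivial. So $\Omega$ has a nonzero component in the invariant part. Since $h^{d,0}=1$, the line $H^{d,0}$ lies in that part, and is therefore flat.

By Griffiths' formula for the derivative of the period map \cite[Ch.~10]{voisin}, the contraction of $\Omega$ with the Kodaira--Spencer class of $\partial/\partial t$ vanishes in $H^1(\tilde X,\Omega^{d-1}_{\tilde X})$. On $Y$, contraction with $\Omega$ is an isomorphism $T_Y\cong\Omega_Y^{d-1}$. Thus the Kodaira--Spencer class restricts to zero in $H^1(Y,T_Y)$. This means that, for general $t$, the vector $\partial/\partial t$ lifts to a regular vector field $v$ of the total space along $Y$.

The component of $v$ normal to the family of divisors $D_J$ is a section of the normal bundle of $D_J$ in $Y$. By adjunction this is the canonical bundle of $D_J$, which has no sections by (X1). So $v$ is tangent to the boundary. The functions $v(\log(x_j/x_0))$ are then regular on $Y$, and so equal constants $\gamma_j$. Applying $v$ to the equations of $X$, we find
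\[
\sum_j\Big(\frac{a_j'}{a_j}+\gamma_j\Big)a_jx_j=0,\qquad
\sum_j\Big(\frac{a_j'}{a_j}-\gamma_j\Big)\frac{a_j}{x_j}=0\qquad\text{on }X.
\]
Restrict the first relation to $D_{\{j,l\}}$, where only $x_j,x_l$ survive and $a_jx_j+a_lx_l=0$. It shows that $a_j'/a_j+\gamma_j$ does not depend on $j$. Using the complementary divisors, the second relation shows the same for $a_j'/a_j-\gamma_j$. Hence $a_j'/a_j$ does not depend on $j$, and all ratios of the coefficients are constant. This contradiction completes the proof.
\end{proof}

\section{Conclusion}

The evaluations of $\mu_2(1+x+y)$ and $\mu_2(1+x+y+z)$ in \cite{bs} each extend to all orders and, up to scaling, to two-parameter families of coefficients. Theorem \ref{thm:main} shows that no other algebraic family of linear forms is polylogarithmic in all orders.

Two questions remain open. First, for an excluded family the proof shows that some $\mu_k$ is not polylogarithmic, but it does not say which. Is $\mu_2$ always such a measure? Second, the theorem concerns functions of the coefficients. It does not rule out a polylogarithmic value at an isolated coefficient vector, and doing so would seem to require results on the transcendence of periods.

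\begin{thebibliography}{99}
\small

\bibitem{aka} H.~Akatsuka. Zeta Mahler measures. \emph{J. Number Theory} 129 (2009), 2713--2734.

\bibitem{bo} M.~A. Bezuglov and A.~I. Onishchenko. Expansion of hypergeometric functions in terms of polylogarithms with nontrivial variable change. arXiv:2312.06242.

\bibitem{bkv} S.~Bloch, M.~Kerr and P.~Vanhove. A Feynman integral via higher normal functions. \emph{Compos. Math.} 151 (2015), 2329--2375.

\bibitem{bbsw} D.~Borwein, J.~M. Borwein, A.~Straub and J.~Wan. Log-sine evaluations of Mahler measures, II. arXiv:1103.3035.

\bibitem{bs} J.~M. Borwein and A.~Straub. Log-sine evaluations of Mahler measures. arXiv:1103.3893.

\bibitem{bswz} J.~M. Borwein, A.~Straub, J.~Wan and W.~Zudilin. Densities of short uniform random walks. \emph{Canad. J. Math.} 64 (2012), 961--990.

\bibitem{blrd} D.~Boyd, D.~Lind, F.~Rodriguez Villegas and C.~Deninger. The many aspects of Mahler's measure. Banff workshop report, 2003.

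\bibitem{brown} F.~Brown. Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 371--489.

\bibitem{cf} J.~Chen and B.~Feng. Towards systematic evaluation of de Sitter correlators via generalized integration-by-parts relations. arXiv:2401.00129.

\bibitem{deligne} P.~Deligne. Th\'eorie de Hodge, II. \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{dg} P.~Deligne and A.~B. Goncharov. Groupes fondamentaux motiviques de Tate mixte. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 38 (2005), 1--56.

\bibitem{ddms} M.~Deneufch\^atel, G.~H.~E. Duchamp, Hoang Ngoc Minh and A.~I. Solomon. Independence of hyperlogarithms over function fields via algebraic combinatorics. arXiv:1101.4497.

\bibitem{gon} A.~B. Goncharov. Multiple polylogarithms and mixed Tate motives. arXiv:math/0103059.

\bibitem{gkm} Y.~Goto, J.~Kaneko and K.~Matsumoto. Pfaffian of Appell's hypergeometric system $F_4$ in terms of the intersection form of twisted cohomology groups. arXiv:1502.00795.

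\bibitem{henn} J.~M. Henn. Multiloop integrals in dimensional regularization made simple. \emph{Phys. Rev. Lett.} 110 (2013), 251601.

\bibitem{kato} M.~Kato. A Pfaffian system of Appell's $F_4$. \emph{Bull. College Educ. Univ. Ryukyus} 33 (1988), 331--334.

\bibitem{kolchin} E.~R. Kolchin. Algebraic groups and algebraic dependence. \emph{Amer. J. Math.} 90 (1968), 1151--1164.

\bibitem{klo} N.~Kurokawa, M.~Lal\'in and H.~Ochiai. Higher Mahler measures and zeta functions. \emph{Acta Arith.} 135 (2008), 269--297.

\bibitem{maillot} V.~Maillot. G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables. \emph{M\'em. Soc. Math. Fr.} 80 (2000).

\bibitem{verrill} H.~A. Verrill. Root lattices and pencils of varieties. \emph{J. Math. Kyoto Univ.} 36 (1996), 423--446.

\bibitem{voisin} C.~Voisin. \emph{Hodge Theory and Complex Algebraic Geometry, I}. Cambridge University Press, 2002.

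\bibitem{zhou} Y.~Zhou. Hyper-Mahler measures via Goncharov--Deligne cyclotomy. arXiv:2210.17243.

\end{thebibliography}

\end{document}
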